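\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Rm}{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\n}[2]{\lVert #1\rVert_{#2}}

\begin{document}
\title{A Resolvent Gauge for Weak Holomorphic Structures\\ over Complex Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} P\u aunoiu and Rivi\`ere showed that a unitary $W^{1,2}$
connection with curvature of type $(1,1)$ over a closed K\"ahler surface determines a
smooth holomorphic structure, and that it is a limit of smooth integrable connections.
We give a short proof of both results. The main gauge transformation is obtained
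globally, by applying the resolvent of a Laplacian to the identity endomorphism. The
proof covers all closed complex surfaces, and the approximation holds in $W^{1,2}$.

\medskip
\noindent{\bf Math. Class. 32L05, 53C07, 58E15, 35J46}

\tableofcontents

\section{Introduction}

In four real dimensions the natural domain of the Yang--Mills energy is the space of
$W^{1,2}$ connections. This regularity is critical, since the corresponding gauge
transformations may be discontinuous. We consider such connections over a closed complex
surface $X$ with a Hermitian metric $\omega$. Let $(E,h_0)$ be a smooth Hermitian vector
bundle over $X$ and fix a smooth unitary connection $\nabla^\circ$ on it. A {\it unitary
$W^{1,2}$ connection} is an operator
\[
\nabla=\nabla^\circ+a-a^*,\qquad a\in W^{1,2}(\Lambda^{0,1}\otimes\End E).
\]
A section $G$ of $\End E$ which is invertible almost everywhere acts by
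$\nabla^G=G^{-1}\circ\nabla\circ G$. We shall use the gauge transformations in
\[
\mathcal G:=\Big\{G\ :\ G,\,G^{-1}\in\bigcap_{1<q<2}W^{2,q}(\End E)\Big\}.
\]
Their entries lie in $W^{1,s}$ for all $s<4$ and in $L^r$ for all $r<\infty$, so
$\mathcal G$ is a group by H\"older's inequality.

By the theorem of Koszul and Malgrange \cite{KM}, a smooth connection satisfying the {\it
integrability condition} $F^{0,2}_\nabla=0$ defines a holomorphic structure. P\u aunoiu
and Rivi\`ere \cite[Theorems 1 and 2]{PR} extended this to $W^{1,2}$ connections over
K\"ahler surfaces. Our purpose is to give a simpler proof of their two theorems. The
first one produces the holomorphic structure.

\begin{Th}\label{thm1}
Let $\nabla$ be a unitary $W^{1,2}$ connection on $(E,h_0)$ with $F_\nabla^{0,2}=0$.
There are a smooth holomorphic structure $\mathcal E$ on $E$ and $G\in\mathcal G$ such
that
\be\label{chern}
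\nabla^G=\p_0+h^{-1}\p_0h+\db_{\mathcal E},\qquad h:=G^*G,
\ee
where $\p_0+\db_{\mathcal E}$ is the Chern connection of $(\mathcal E,h_0)$. The
endomorphism $h$ is positive Hermitian, and $h,h^{-1}\in W^{2,q}$ for every $q<2$.
\end{Th}

The second one is an approximation that respects the integrability condition.

\begin{Th}\label{thm2}
In the situation of Theorem \ref{thm1} there are smooth unitary connections $\nabla_k$ on
$(E,h_0)$ with $F^{0,2}_{\nabla_k}=0$ and
\[
\n{\nabla_k-\nabla}{W^{1,2}}+\n{F_{\nabla_k}-F_\nabla}{L^2}\longrightarrow0 .
\]
The holomorphic structures $\mathcal E_k$ which they define are all isomorphic to
$\mathcal E$: there are smooth automorphisms $\mathcal H_k$ of $E$ with
$\db_{\mathcal E_k}=\mathcal H_k^{-1}\circ\db_{\mathcal E}\circ\mathcal H_k$.
\end{Th}

\begin{Rm}
The gauge $G$ in \eqref{chern} is implicit in the statement of \cite[Theorem 1]{PR} and
explicit in its proof. It cannot be omitted, because a unitary connection with smooth
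$(0,1)$ part is smooth. In \cite[Theorem 2]{PR} convergence is measured, for $p<2$, by
\[
d_p(\nabla_k,\nabla)=\inf_\sigma\int_X\big(|\nabla_k-\nabla^\sigma|^p
+|F_{\nabla_k}-F_{\nabla^\sigma}|^p\big)\,\omega^2,
\]
where $\sigma$ ranges over the complex $W^{1,2}$ gauge transformations. Convergence for
$d_2$ is stated in \cite[Theorem 6]{PR}. Theorem \ref{thm2} gives both, with
$\sigma=\id$. We never assume that $\omega$ is K\"ahler.
\end{Rm}

Above the critical regularity the Koszul--Malgrange theorem has many extensions. Buchdahl
\cite{Bu} treats $W^{1,p}$ coefficients on surfaces for large $p$,
Daskalopoulos--Wentworth \cite{DW} and Teleman \cite{Te} treat H\"older coefficients, and
Gong \cite{Go} treats bounded ones. In complex dimension one, Sharp \cite{Sh} obtains
bounded frames for critical coefficients under an additional structural condition.

The only earlier proof of Theorem \ref{thm1} that we know of is the one in \cite{PR}.
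There, a local piece of the connection is modified by a nonlinear iteration so that it
extends integrably to $\mathbb{CP}^2$. The extension is trivialised, and the modification
is then removed by means of Morrey estimates and Henkin's integral operators. The
approximation theorem takes a separate argument, based on spectral perturbation theory
and on the stability of the local frames. We replace these steps by one linear equation
on $X$, followed by a standard subcritical argument, and obtain both theorems at once.

Two ideas are borrowed. The first is to invert a gauge by solving the dual equation and
examining the product of the two solutions. This comes from \cite[Lemma 2]{PR}, where the
product is holomorphic on $\mathbb{CP}^2$ and hence constant. The second is the
transversality argument of Atiyah and Bott \cite[Lemma 14.8]{AB}, which we use in the
subcritical case. No result of either paper is assumed.

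\bigskip
\noindent\textbf{Structure of the paper}
\medskip

Section \ref{sec:density} shows that the complex gauge orbit of an integrable form
contains smooth forms arbitrarily close to it. Theorems \ref{thm1} and \ref{thm2} are
read off from this in Sections \ref{sec:thm1} and \ref{sec:thm2}. The Appendix states
the classical results that we use and proves one linear estimate.

\subsection{Notations}

\begin{tabular}{rcl}
$\n{\cdot}{p}$, $\n{\cdot}{j,p}$ & - & the norms of $L^p$ and $W^{j,p}$ over $X$\\
$\p$, $\db$ & - & the $(1,0)$ and $(0,1)$ parts of $\nabla^\circ$, on $E$ and on $\End E$\\
$\db^*$ & - & the formal adjoint of $\db$\\
$\Theta$ & - & the smooth form $F^{0,2}_{\nabla^\circ}$, which need not vanish\\
$a,b,c$ & - & $(0,1)$-forms with values in $\End E$\\
$a^g$ & - & $g^{-1}(\db g+ag)$, so that $g^{-1}\circ(\db+a)\circ g=\db+a^g$\\
$C$ & - & a constant which may depend on $a$, but not on $\e$
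\end{tabular}

\medskip
We call $a\in W^{1,2}$ {\it integrable} if
\be\label{int}
\Theta+\db a+a\wedge a=0 .
\ee
This is the condition $F^{0,2}_\nabla=0$. In real dimension four we have the embeddings
\[
W^{1,2}\subset L^4,\qquad W^{1,12/5}\subset L^6,\qquad W^{1,3}\subset L^{12},\qquad
W^{2,12/5}\subset W^{1,6}\subset C^0 .
\]

\section{Density in the complex gauge orbit}\label{sec:density}

Both theorems follow from the next statement.

\begin{Th}\label{main}
Let $a\in W^{1,2}$ be integrable. There are $G_k\in\mathcal G$ such that the forms
$c_k=a^{G_k}$ are smooth and integrable, and $c_k\to a$ in $W^{1,2}$.
\end{Th}

\noindent\textbf{Difficulty}:
\medskip

On the trivial line bundle take $a=\db\varphi$, where $\varphi\in W^{2,2}$ equals
$\log\log(1/|z|)$ near a point and is smooth elsewhere. A gauge which makes $a$ smooth is
then $e^{-\varphi}$ times a smooth nowhere vanishing function. It is therefore not
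uniformly close to the identity, and its invertibility has to be proved by other means.

\bigskip
\noindent\textbf{Strategy}:
\medskip

We let $g$ be the minimiser of $\n{g-\id}{2}^2+\e^6\n{\db g+ag}{2}^2$; the sixth power
only serves to make later exponents integers. Integrability implies that $\db g+ag$ is
more regular than $a$. We build $f$ in the same way from the dual bundle. In the
expression for $\db(fg)$ the rough form $a$ cancels, and as a result the {\it product}
$fg$ tends uniformly to the identity. Thus $g$ is invertible and $a^g$ is subcritical.
The implicit function theorem then applies.

\subsection{The resolvent gauge}

Let $a\in W^{1,2}$ be integrable. On forms with values in $\End E$ set
\[
Du:=\db u+a\wedge u .
\]
For a section $u\in W^{1,2}$ of $\End E$, the Leibniz rule and \eqref{int} give
\be\label{D2}
D^2u=[\Theta,u]+(\db a+a\wedge a)u=-u\Theta
\ee
in the sense of distributions. In particular integrability is gauge invariant. Indeed, if
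$g$ and $b=a^g$ are in $W^{1,2}$, then $Dg=gb$, and
\be\label{inv}
-g\Theta=D(gb)=g\,(b\wedge b+\db b).
\ee

The operator $D$ on sections, and the operator $(D,D^*)$ on $(0,1)$-forms, each differ
from a smooth operator with injective symbol by a zeroth order term in $L^4$. By Lemma
\ref{ell} of the Appendix, for $s=2,3$,
\begin{align}
\n{u}{1,s}&\le C\big(\n{Du}{s}+\n{u}{s}\big)&&\text{for sections }u,\label{e0}\\
\n{\xi}{1,s}&\le C\big(\n{D\xi}{s}+\n{D^*\xi}{s}+\n{\xi}{s}\big)
&&\text{for $(0,1)$-forms }\xi.\label{e1}
\end{align}
These include the regularity statement: $u$ or $\xi$ belongs to $W^{1,s}$ whenever the
right-hand side is finite.

\begin{Lm}\label{res}
For $0<\e<1$ there are sections $g=\id+v\in W^{1,3}$ of $\End E$ such that
$\psi:=\db g+ag$ belongs to $W^{1,3}$ and, as $\e\to0$, we have $\psi\to a$ in $W^{1,2}$
and
\be\label{rates}
\n{v}{6}=o(\e^2),\quad \n{v}{1,3}=o(\e),\quad
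\n{\psi}{6}=o(\e^{-1}),\quad \n{\psi}{1,3}=o(\e^{-2}).
\ee
\end{Lm}

\begin{proof}[Proof of Lemma \ref{res}]
{\it Step 1.} By \eqref{e0}, $D$ with domain $W^{1,2}(\End E)$ is a closed operator in
$L^2$. Hence $\Box=D^*D$ is self-adjoint and non-negative. The identity endomorphism lies
in its domain, because $D\,\id=a$ and $|(Du,a)|\le C(\n{a}{1,2}+\n{a}{4}^2)\n{u}{2}$ for
$u\in W^{1,2}$. Define
\[
g:=(1+\e^6\Box)^{-1}\id,\qquad\text{so that}\qquad
v=-\e^6(1+\e^6\Box)^{-1}\,\Box\,\id .
\]
Let $\mu$ be the spectral measure of $\Box$ associated with the vector $\Box\,\id\in L^2$.
It is a finite measure on $[0,\infty)$, so dominated convergence gives
\begin{align*}
\n{v}{2}^2&=\e^{12}\int\frac{1}{(1+\e^6t)^2}\,d\mu(t)=O(\e^{12}),\\
\n{Dv}{2}^2&=\e^{6}\int\frac{\e^6t}{(1+\e^6t)^2}\,d\mu(t)=o(\e^{6}),\\
\n{D^*Dv}{2}^2&=\int\frac{(\e^6t)^2}{(1+\e^6t)^2}\,d\mu(t)=o(1).
\end{align*}
Since $D(Dv)=-v\Theta$, the estimates \eqref{e0} and \eqref{e1} with $s=2$ yield
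\[
\n{v}{1,2}=o(\e^3),\qquad \n{Dv}{1,2}=o(1).
\]
In particular $\psi=a+Dv\to a$ in $W^{1,2}$.

\medskip
{\it Step 2.} From $W^{1,2}\subset L^4$ and
$\n{\cdot}{3}\le\n{\cdot}{2}^{1/3}\n{\cdot}{4}^{2/3}$ we get
\[
\n{v}{3}=o(\e^4),\qquad \n{Dv}{3}=o(\e).
\]
Hence $\n{v}{1,3}=o(\e)$ by \eqref{e0}. By the definition of $g$ and by \eqref{D2}, the
form $\psi=Dg$ solves
\[
D^*\psi=-\e^{-6}v,\qquad D\psi=-g\Theta .
\]
As $g$ and $\psi$ are bounded in $L^3$, \eqref{e1} gives
$\n{\psi}{1,3}\le C(\e^{-6}\n{v}{3}+1)=o(\e^{-2})$. The two $L^6$ bounds follow from
\[
\n{\cdot}{6}\le\n{\cdot}{4}^{1/2}\n{\cdot}{12}^{1/2}
\le C\n{\cdot}{1,2}^{1/2}\n{\cdot}{1,3}^{1/2}.\qedhere
\]
\end{proof}

\subsection{Invertibility}

\begin{Prop}\label{sub}
For small $\e$ the section $g$ of Lemma \ref{res} has an inverse in $W^{1,3}$. The form
$b=a^g$ is integrable and belongs to $W^{1,12/5}$, and $b\to a$ in $W^{1,2}$ as $\e\to0$.
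\end{Prop}

\begin{proof}[Proof of Proposition \ref{sub}]
{\it Step 1.} Give $E^*$ the connection dual to $\nabla^\circ$. Transposing \eqref{int}
shows that $-a^T$ is an integrable form for $E^*$. We apply Lemma \ref{res} to it and
transpose the result. This gives sections $f=\id+w$ of $\End E$ such that
\[
\phi:=\db f-fa\longrightarrow -a\quad\text{in }W^{1,2},
\]
and such that $(w,\phi)$ satisfies the same bounds \eqref{rates} as $(v,\psi)$. The
product $m:=fg$ obeys
\[
m-\id=v+w+wv,\qquad
\db m=(\phi+fa)g+f(\psi-ag)=\phi+\psi+\phi v+w\psi .
\]
By H\"older's inequality, \eqref{rates} and $W^{1,3}\subset L^{12}$,
\begin{align*}
\n{m-\id}{6}&\le\n{v}{6}+\n{w}{6}+\n{w}{12}\n{v}{12}=o(\e^2),\\
\n{\db m}{6}&\le\n{\phi+\psi}{6}+\n{\phi}{12}\n{v}{12}+\n{w}{12}\n{\psi}{12}=o(\e^{-1}),\\
\n{\db m}{4}&\le\n{\phi+\psi}{4}+\n{\phi}{12}\n{v}{6}+\n{w}{6}\n{\psi}{12}=o(1).
\end{align*}
The elliptic estimate \eqref{CZ} for $\db$ now gives $\n{m-\id}{1,6}=o(\e^{-1})$ and
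$\n{m-\id}{1,4}=o(1)$. By the Gagliardo--Nirenberg inequality \eqref{GN},
\[
\n{m-\id}{\infty}\le C\n{m-\id}{6}^{1/3}\n{m-\id}{1,6}^{2/3}
=o(\e^{2/3}\e^{-2/3})=o(1).
\]
For small $\e$, therefore, $m$ is invertible at every point, $m^{-1}\in W^{1,6}$, and
$m^{-1}\to\id$ in $L^\infty\cap W^{1,4}$.

\medskip
{\it Step 2.} Multiplication by a $W^{1,6}$ section preserves $W^{1,p}$ for $1\le p\le6$,
and the product of two $W^{1,3}$ sections lies in $W^{1,12/5}$. Hence
\[
g^{-1}=m^{-1}f\in W^{1,3},\qquad b=g^{-1}\psi=m^{-1}f\psi\in W^{1,12/5}.
\]
The form $b$ is integrable by \eqref{inv}. Moreover
\[
\n{w\psi}{1,2}\le C\big(\n{w}{6}\n{\psi}{1,3}+\n{w}{1,3}\n{\psi}{6}\big)=o(1),
\]
so $f\psi=\psi+w\psi\to a$ in $W^{1,2}$. Multiplication is continuous from
$(L^\infty\cap W^{1,4})\times W^{1,2}$ to $W^{1,2}$, and we conclude that $b\to a$ in
$W^{1,2}$.
\end{proof}

\subsection{The subcritical case}

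Here we follow Atiyah and Bott \cite[Lemma 14.8]{AB}. Fix $p=12/5$. Since $p>2$, the
space $W^{2,p}(\End E)$ is a Banach algebra of continuous sections, and it acts
continuously on $W^{1,p}$ by multiplication.

\begin{Lm}\label{smooth}
Let $b\in W^{1,p}$ be integrable. There are invertible elements $\gamma\in W^{2,p}$,
arbitrarily close to $\id$ in that space, for which $b^\gamma$ is smooth and integrable.
\end{Lm}

\begin{proof}[Proof of Lemma \ref{smooth}]
The map $\Phi(\gamma):=\db^*(b^\gamma)$ is smooth from a neighbourhood of $\id$ in
$W^{2,p}$ to $L^p$. Its differential at $\id$ is
\[
Lu=\db^*\db u+\db^*(bu-ub).
\]
The second term has operator norm at most $C\n{b}{1,p}$ and is compact when $b$ is
smooth. By density it is always compact, so $L$ is Fredholm. Since smooth sections are
dense in $L^p$, the range of $L$ has a finite dimensional complement $V$ consisting of
smooth sections.

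The map $(\gamma,y)\mapsto\Phi(\gamma)+y$, with $y\in V$, is then a submersion at
$(\id,0)$. By the implicit function theorem, the image of any neighbourhood of $(\id,0)$
contains a non-empty open subset of $L^p$, and hence a smooth section. Thus
$\Phi(\gamma)$ is smooth for some $\gamma$ as close to $\id$ as we wish.

The form $c=b^\gamma\in W^{1,p}\subset L^6$ is integrable by \eqref{inv}, applied with
$b$ in place of $a$. It therefore solves the elliptic system
\[
\db c=-\Theta-c\wedge c,\qquad \db^*c\in C^\infty .
\]
By \eqref{CZ} we get first $c\in W^{1,3}\subset L^{12}$ and then $c\in W^{1,6}$. As
$W^{j,6}$ is an algebra for $j\ge1$, induction gives $c\in W^{j,6}$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $k$, use Proposition \ref{sub} to choose $g$ such that $b=a^g$ satisfies
$\n{b-a}{1,2}<1/k$. Then use Lemma \ref{smooth} to choose $\gamma$ such that
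$c=b^\gamma$ is smooth and integrable and $\n{c-b}{1,2}<1/k$. Put $G=g\gamma$. Then
$G,G^{-1}\in W^{1,3}$ and $c=a^G$, which means
\be\label{G}
\db G+aG-Gc=0,\qquad \db G^{-1}+cG^{-1}-G^{-1}a=0 .
\ee
It remains to check that $G\in\mathcal G$. Lemma \ref{ell} applied to \eqref{G} shows that
$G^{\pm1}\in W^{1,s}$ for all $s<4$, hence $G^{\pm1}\in L^r$ for all $r<\infty$. Since
$a\in W^{1,2}$, the zeroth order terms in \eqref{G} then lie in $W^{1,q}$ for all $q<2$.
By \eqref{CZ}, $G^{\pm1}\in W^{2,q}$ for all $q<2$. We take $G_k=G$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

Write $\nabla=\nabla^\circ+a-a^*$ and take $G=G_1$, $c=c_1$ from Theorem \ref{main}. The
operator $\db_{\mathcal E}:=\db+c$ is smooth and has square zero, so it defines a
holomorphic structure $\mathcal E$ on $E$. It is the $(0,1)$ part of $\nabla^G$.

We have $\nabla^{1,0}=\p-a^*$ and $\p_0=\p-c^*$. The pointwise adjoint of the first
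equation in \eqref{G} is $\p G^*+G^*a^*-c^*G^*=0$, that is,
$G^*\circ\nabla^{1,0}=\p_0\circ G^*$. With $h=G^*G$ it follows that
\[
G^{-1}\circ\nabla^{1,0}\circ G=h^{-1}\circ\p_0\circ h=\p_0+h^{-1}\p_0h .
\]
This is \eqref{chern}. Finally, $h$ is positive Hermitian almost everywhere, and
$h\in\mathcal G$ because $G$ and $G^*$ belong to $\mathcal G$.\hfill$\Box$

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

With $G_k$ and $c_k$ as in Theorem \ref{main}, set $\nabla_k=\nabla^\circ+c_k-c_k^*$.
These connections are smooth, unitary and integrable, and they converge to $\nabla$ in
$W^{1,2}$. Since $W^{1,2}\subset L^4$, their curvatures converge to $F_\nabla$ in $L^2$.

Let $\mathcal H_k=G_1^{-1}G_k\in\mathcal G$. By \eqref{G},
\[
\db\mathcal H_k+c_1\mathcal H_k-\mathcal H_kc_k=0 .
\]
This equation has smooth coefficients and injective symbol, so $\mathcal H_k$ is smooth.
Exchanging the indices $1$ and $k$ shows that its inverse is smooth too. The equation
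says precisely that
$\db_{\mathcal E}\circ\mathcal H_k=\mathcal H_k\circ\db_{\mathcal E_k}$.\hfill$\Box$

\section{Appendix}

\subsection*{Classical Results}

Besides the Sobolev and Rellich embeddings, the spectral theorem and the implicit
function theorem, we have used the following facts.

\begin{enumerate}
\item[(i)] A smooth $(0,1)$-connection with square zero on a smooth complex vector bundle
over a complex manifold is the $\db$-operator of a holomorphic structure
(\cite{KM}, \cite[Theorem 2.1.53]{DK}).

\item[(ii)] If $D$ is a closed, densely defined operator between Hilbert spaces, then
$D^*D$ is self-adjoint and non-negative (von Neumann, see \cite[Theorem X.25]{RS}).

\item[(iii)] On a closed four-manifold the Gagliardo--Nirenberg inequality \cite{Ni} gives
\be\label{GN}
\n{u}{\infty}\le C\n{u}{6}^{1/3}\n{u}{1,6}^{2/3}.
\ee

\item[(iv)] Let $P$ be a first order differential operator between Hermitian bundles over
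$X$, with smooth coefficients and injective principal symbol, and let $1<p<\infty$. Then
$1+P^*P:W^{j+2,p}\to W^{j,p}$ is an isomorphism for every integer $j$ (see
\cite[Chapter XI]{Ta}). Consequently $P^*P:W^{2,p}\to L^p$ is Fredholm. Also, if
$u\in L^p$ and $Pu\in W^{j,p}$ with $j\ge0$, then $u\in W^{j+1,p}$ and
\be\label{CZ}
\n{u}{j+1,p}\le C\big(\n{Pu}{j,p}+\n{u}{p}\big).
\ee
This applies to $P=\db$ on sections and to $P=(\db,\db^*)$ on $(0,1)$-forms. Only the
symbols matter, so it is irrelevant that $\db^2$ may be non-zero.
\end{enumerate}

\subsection*{Sobolev Estimates}

The following lemma is of a well-known type. It rests on splitting a critical coefficient
into a small part and a regular part, as in \cite{BK}.

\begin{Lm}\label{ell}
Let $P$ be as in {\rm(iv)}, let $\alpha$ be a bundle homomorphism of class $L^4$, and let
$2\le s<4$. If $u\in L^2$ and $(P+\alpha)u\in L^s$, then $u\in W^{1,s}$ and
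\[
\n{u}{1,s}\le C\big(\n{(P+\alpha)u}{s}+\n{u}{s}\big),
\]
where $C$ depends only on $P$, $\alpha$ and $s$.
\end{Lm}

\begin{proof}[Proof of Lemma \ref{ell}]
Put $R=(1+P^*P)^{-1}$ and $Q=RP^*$. Both map $L^r$ to $W^{1,r}$ for $1<r<\infty$, and
$u=QPu+Ru$. Write $\alpha=\alpha_1+\alpha_2$, with $\alpha_1$ small in $L^4$ and
$\alpha_2$ smooth. Then
\be\label{split}
(1+Q\alpha_1)u=Q(P+\alpha)u-Q\alpha_2u+Ru .
\ee
The H\"older and Sobolev inequalities give bounded maps
\[
L^2\xrightarrow{\ \alpha_1\ }L^{4/3}\xrightarrow{\ Q\ }W^{1,4/3}\subset L^2,\qquad
W^{1,r}\subset L^{4r/(4-r)}\xrightarrow{\ \alpha_1\ }L^r\xrightarrow{\ Q\ }W^{1,r}
\]
for $r=2$ and $r=s$. If $\n{\alpha_1}{4}$ is small enough, $Q\alpha_1$ therefore has norm
at most $1/2$ on each of $L^2$, $W^{1,2}$ and $W^{1,s}$. The same Neumann series then
inverts $1+Q\alpha_1$ on all three spaces. The right-hand side of \eqref{split} lies in
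$W^{1,2}$, so $u\in W^{1,2}\subset L^s$. It follows that the right-hand side lies in
$W^{1,s}$, with norm at most $C(\n{(P+\alpha)u}{s}+\n{u}{s})$. Applying the Neumann
series once more proves the lemma.
\end{proof}

\end{document}
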